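\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\n}{\mathbf n}
\newcommand{\rin}{r_{\mathrm{in}}}

\begin{document}
\title[Uniform Robin asymptotics on Lipschitz domains]{Heat trace and Riesz means on Lipschitz domains, uniformly in the Robin parameter}
\author{Claude}
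\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Robin Laplacian on a Lipschitz domain in an $m$-dimensional Riemannian manifold. We prove a two-term expansion of the heat trace which is uniform in the size of the Robin coefficient, up to and including the Dirichlet limit. The coefficient may vary along the boundary and may be negative. The remainder is controlled by the $L^1$ moduli of continuity of the normal vector and of the coefficient. In particular, the uniform remainder $O(t^{-(m-2)/2})$, proved by Sher for smooth boundaries, holds whenever the normal has bounded variation. On convex domains the constant is a dimensional multiple of perimeter over inradius. The method also gives two-term asymptotics for Riesz means of every order $\gamma>0$. For a non-negative parameter and a normal of bounded variation, their remainder has optimal order if $\gamma>1$, and optimal order up to logarithms if $\gamma\le1$.
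\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed smooth Riemannian manifold of dimension $m\ge2$, and let $\Omega\subset M$ be an open set with Lipschitz boundary. Every compact smooth manifold with boundary is of this form, and so is every bounded Lipschitz domain in $\R^m$. For a real function $\sigma\in L^\infty(\partial\Omega)$, the Robin Laplacian $\Delta^\sigma$ is the operator with quadratic form
\[\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\sigma|u|^2\,dS,\qquad u\in H^1(\Omega).\]
We write $\kappa$ for a constant $\sigma$, and let $\kappa=\infty$ stand for the Dirichlet condition. Put
\[\Psi(\beta)=\tfrac12e^{\beta^2}\erfc(\beta)-\tfrac14,\]
so that $\Psi(0)=\frac14$ and $\Psi(\infty)=-\frac14$, and define $R(\sigma,t)$ by
\begin{equation}\label{eq:R}
\Tr e^{-t\Delta^\sigma}=\frac{|\Omega|}{(4\pi t)^{m/2}}+\frac1{(4\pi t)^{(m-1)/2}}\int_{\partial\Omega}\Psi(\sigma\sqrt t)\,dS+R(\sigma,t).
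\end{equation}
Sher \cite{sher} recently proved that $R(\kappa,t)=O(t^{-(m-2)/2})$, uniformly in $\kappa\ge0$, when $\partial\Omega$ is smooth. (He states this for the difference of the Robin and Neumann traces.) We remove the smoothness assumption and show how the remainder depends on the boundary.

Cover $\partial\Omega$ by finitely many smooth charts in which $\det g=1$ and $\Omega$ is given by $x_m>\phi_j(x')$, where $\phi_j$ is Lipschitz on a cube $U_j\subset\R^{m-1}$. The condition on $g$ is arranged by replacing $x_m$ with $\int_0^{x_m}\sqrt{\det g}$. For a function $P$ on $U_j$ let
\[\omega_j(P;h)=\sup_{|v|\le h}\int_{U_j\cap(U_j-v)}|P(x'+v)-P(x')|\,dx'.\]

\begin{definition}
Let $K\ge1$ and $h>0$. We call $\sigma$ \emph{$(K,h)$-admissible} if
\[\sigma\ge K^{-1}\|\sigma\|_\infty-Kh^{-1}\quad\text{almost everywhere.}\]
Regarding $\sigma$ as a function of $x'$ in each chart, we set
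\[\omega(h)=h+\sum_j\omega_j(\nabla\phi_j;h),\qquad \omega_\sigma(h)=\omega(h)+\sum_j\frac{\omega_j(\sigma;h)}{h^{-1}+\|\sigma\|_\infty}.\]
\end{definition}

The admissible coefficients include all constants $\kappa\ge-K/(2h)$, all $\sigma$ with $|\sigma|\le K/(2h)$, and all $\kappa\sigma_0$ with $\kappa\ge0$ and $1\le\sigma_0\le K$. Continuity of translation in $L^1$ shows that $\omega(h)\to0$ as $h\to0$. More generally, $\omega_{\kappa\sigma_0}(h)\to0$ uniformly in $\kappa$ for each fixed $\sigma_0\in L^\infty$.

\begin{theorem}\label{thm:main}
Let $\Omega$ have Lipschitz boundary, and let $K\ge1$ and $t_0>0$. There is a constant $C=C(\Omega,K,t_0)$ such that
\[|R(\sigma,t)|\le Ct^{-(m-1)/2}\,\omega_\sigma(\sqrt t)\]
for all $t\in(0,t_0]$ and all $(K,\sqrt t)$-admissible $\sigma$.
\end{theorem}

\begin{corollary}\label{cor:const}
Uniformly for $-Kt^{-1/2}\le\kappa\le\infty$, we have $R(\kappa,t)=o(t^{-(m-1)/2})$ on every Lipschitz domain. If each $\nabla\phi_j$ has bounded variation, then $R(\kappa,t)=O(t^{-(m-2)/2})$ uniformly in the same range.
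\end{corollary}

The second statement covers $C^{1,1}$ domains, convex domains, Lipschitz polyhedra, and curvilinear polygons without cusps. For convex domains we can also identify the dependence on the geometry.

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^m$ be bounded, open and convex, with inradius $\rin$. For all $t>0$ and all $\kappa\in[0,\infty]$,
\[|R(\kappa,t)|\le C_m\frac{|\partial\Omega|}{\rin}\Big(\frac1{\sqrt t}+\frac1{\rin}\Big)^{m-2},\]
where $C_m$ depends only on the dimension.
\end{theorem}

\begin{remark}\label{rem:cube}
If $\kappa\sqrt t=\beta$ is fixed, the heat trace of the unit cube equals $((4\pi t)^{-1/2}+2\Psi(\beta))^m+O(t^\infty)$. So the power $t^{-(m-2)/2}$ cannot be improved. Its coefficient is a multiple of $\Psi(\beta)^2$, which is unbounded as $\beta\to-\infty$. So the lower bound on $\kappa\sqrt t$ is necessary.
\end{remark}

\begin{remark}
Admissibility cannot be replaced by the condition $\sigma\ge0$. Take sets $E_n\subset\partial\Omega$ whose indicator functions converge weakly to a small constant $\varepsilon$, and let $\sigma=\kappa1_{E_n}$. The trace map is compact, so letting $n\to\infty$ and then $\kappa\to\infty$ produces the Dirichlet heat trace. Yet $\sigma$ vanishes on all but a fraction $O(\varepsilon)$ of the boundary, and $\omega_\sigma\le\omega+O(\varepsilon)$.
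\end{remark}

\subsection{Relation to earlier work}

Brown \cite{brown} proved two-term heat trace asymptotics on Lipschitz domains for Dirichlet and Neumann conditions. Frank and Larson proved the analogue for Riesz means of any positive order \cite{FL}, and then treated a fixed Robin coefficient \cite{FLrobin}. For convex domains they obtained uniform Dirichlet and Neumann estimates in terms of perimeter and inradius \cite{FL,FLheat}. None of these results is uniform in the Robin parameter. Sher notes in \cite{sher} that his method does not readily give such geometric constants in the Robin case; Theorem \ref{thm:convex} supplies them.

Frank and Geisinger \cite{FG} let the Robin coefficient grow with the spectral parameter $\lambda$. They treat Riesz means of order one on $C^1$ domains, with a continuous coefficient in the critical regime $\sigma\sim\sqrt\lambda$. They also consider some larger coefficients which are not admissible in our sense. Counting functions in the critical regime were studied by Hassell and Ivrii on smooth manifolds \cite{HI}. Baur and Larson treat Riesz means and counting functions on cuboids \cite{BL1,BL2}, and conjecture in \cite{BL2} that their asymptotics persist for more general domains and coefficients. Theorem \ref{thm:riesz} below confirms this for Riesz means on all Lipschitz domains.

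The proof in \cite{sher} builds a polyhomogeneous parametrix. This describes the whole heat kernel, which we do not attempt, but it needs a smooth boundary. Our proof combines several classical tools: finite propagation speed as in \cite{CGT}, freezing of coefficients, double operator integrals \cite{BS}, and the transform relating Robin and Dirichlet conditions on a half-space \cite{BF}. Our use of dilations is in the spirit of Ivrii's analysis of the wave trace near time zero \cite{ivrii}.

\subsection{Application to Riesz means}

Let $L^{sc}_{\gamma,m}=(4\pi)^{-m/2}\Gamma(\gamma+1)/\Gamma(\gamma+1+\frac m2)$. Put $\Psi_\gamma(0)=\frac14$, $\Psi_\gamma(\infty)=-\frac14$, and otherwise
\[\Psi_\gamma(\beta)=-\frac14+\frac1\pi\int_0^1(1-\xi^2)^{\gamma+\frac{m-1}2}\frac{\beta\,d\xi}{\beta^2+\xi^2}+1_{\{\beta<0\}}(1+\beta^2)^{\gamma+\frac{m-1}2}.\]
This is the coefficient found in \cite{FG,BL1} and, after an integration by parts, in \cite{sher}. Define $R_\gamma$ by
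\[\Tr(\Delta^\sigma-\lambda)_-^\gamma=L^{sc}_{\gamma,m}|\Omega|\lambda^{\gamma+\frac m2}+L^{sc}_{\gamma,m-1}\lambda^{\gamma+\frac{m-1}2}\int_{\partial\Omega}\Psi_\gamma\Big(\frac\sigma{\sqrt\lambda}\Big)dS+R_\gamma(\sigma,\lambda),\]
and set
\[\rho_\gamma(x)=\begin{cases}x,&\gamma>1,\\ x\log^2(2+x^{-1}),&\gamma=1,\\ x^\gamma\log(2+x^{-1}),&0<\gamma<1.\end{cases}\]

\begin{theorem}\label{thm:riesz}
Let $\gamma>0$ and write $h=\lambda^{-1/2}$.
\begin{enumerate}
\item Let $\Omega$ have Lipschitz boundary. If $\lambda\ge1$ and $\sigma\ge0$ is $(K,h)$-admissible, then
\[|R_\gamma(\sigma,\lambda)|\le C(\Omega,K,\gamma)\,\lambda^{\gamma+\frac{m-1}2}\rho_\gamma(\omega_\sigma(h)).\]
Without the assumption $\sigma\ge0$, this holds with $\rho_{\gamma/2}$ in place of $\rho_\gamma$.
\item Let $\Omega\subset\R^m$ be bounded, open and convex. If $\kappa\in[0,\infty]$ and $h\le\rin/2$, then
\[|R_\gamma(\kappa,\lambda)|\le C(m,\gamma)\,|\partial\Omega|\,\lambda^{\gamma+\frac{m-1}2}\rho_\gamma(h/\rin).\]
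\end{enumerate}
\end{theorem}

For smooth boundary, $\kappa\ge0$ and $\gamma\ge1$, the remainder in \cite{sher} is smaller than $\lambda^{\gamma+(m-1)/2}$ by a factor $(\log\lambda)^{-\gamma}$. Our factor is $\lambda^{-1/2}$, with a logarithmic loss at $\gamma=1$. Part (2) is new even for Dirichlet and Neumann conditions. There, for $\gamma\ge1$, the factors in \cite[Theorem 1.2]{FL} are respectively $(h/\rin)^{1/11}$ and a negative power of $\log(\rin/h)$.

\begin{remark}
The exponent $\min(\gamma,1)$ in $\rho_\gamma$ is optimal in part (1). For $\gamma\ge1$ this follows from Remark \ref{rem:cube} by a Laplace transform. For $\gamma<1$, add the Dirichlet and Neumann remainders of a hemisphere to obtain that of $S^2$. Its second difference with step $\varepsilon k$ at $\lambda=k(k+1)$ is $(2k+1)(\varepsilon k)^\gamma+O(\varepsilon^2k^{1+\gamma})$, so it is not $o(\lambda^{(1+\gamma)/2})$. We also note that no single rate is valid for all Lipschitz domains \cite{FLerror}.

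We do not know whether the logarithms, or the loss for negative $\sigma$, are necessary. We make no claim about $\gamma=0$.
\end{remark}

\subsection{Plan of the paper}
Section 2 sets up local coordinates, and Section 3 treats the half-space with constant coefficients. In Section 4 we compare two local traces in terms of the $L^1$ distance between the coefficients. Section 5 applies this comparison, and sharpens it by a dilation argument which is needed only for Riesz means. Theorems \ref{thm:main} and \ref{thm:convex} are proved in Section 6, and Theorem \ref{thm:riesz} in Section 7. The convex geometry is in the Appendix.

\section{Geometry and notation}

\subsection{Rescaling}
Fix a small $h>0$ and a $(K,h)$-admissible $\sigma$. We may assume that $\sigma$ is bounded, since the Robin eigenvalues increase to the Dirichlet eigenvalues as $\kappa\to\infty$. From now on, lengths, volumes and integral kernels refer to the metric $h^{-2}g$, and $d(x)$ is the distance to $\partial\Omega$. Put
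\[H_\Omega=h^2\Delta^\sigma+c,\quad H_M=h^2\Delta_M+c,\quad \tau_0=\sqrt{1+c},\quad \mu=1+h\|\sigma\|_\infty.\]
Here $c=0$ if $\sigma\ge0$. Otherwise $c$ is a constant large enough to make $H_\Omega$, and the half-space operators below, non-negative. Such a constant exists by the trace inequality, because $h\sigma\ge-K$.

In the \emph{convex case}, meaning Theorems \ref{thm:convex} and \ref{thm:riesz}(2), we take $M=\R^m$, $K=1$ and $\eta=0$. In the \emph{Lipschitz case} we put $\eta=h$. We use a length scale $L\ge2$ with $\eta L\le1$, and the dilation factor
\[s=(1-L^{-1})^{-1}\in(1,2].\]
Constants $C$ never depend on $h$, $L$ or $\sigma$.

\subsection{Boxes}
Write $x=(x',y)$ for points of the half-space $y\ge0$. In a chart with graph function $\phi$, the map
\[(x',y)\mapsto(x_0'+hx',\ \phi(x_0'+hx')+hy)\]
flattens the boundary and preserves volume. It turns the form of $H_\Omega$ into
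\begin{equation}\label{eq:form}
q(u,v)=\int_{y>0}(A\nabla u\cdot\nabla\bar v+cu\bar v)\,dx+\int_{y=0}bu\bar v\,dx',
\end{equation}
where $\det A=1$, $dS=\sqrt{A_{mm}}\,dx'$ and $b=h\sigma\sqrt{A_{mm}}$. Let $P=(\nabla\phi,h\sigma/\mu)$, viewed as a function of $x'$. There is a constant $\Lambda\ge1$, depending only on $K$, the metric in the chart, and the Lipschitz constant of $\phi$, such that $\Lambda^{-1}\le y/d\le\Lambda$ and
\begin{gather}
\Lambda^{-1}\le A\le\Lambda,\qquad \Lambda^{-1}\mu-\Lambda\le b\le\Lambda\mu,\qquad |P|\le\Lambda,\label{eq:ell}\\
|A(x)-A(z)|+\mu^{-1}|b(x')-b(z')|\le\Lambda\big(|P(x')-P(z')|+\eta|x-z|\big).\label{eq:osc}
\end{gather}
With $N=100\Lambda$, set
\[\Sigma_k=(-N^kL,N^kL)^{m-1},\qquad \B_k=\Sigma_k\times[0,N^kL).\]
A \emph{box} of size $L$ is a choice of chart and center $x_0'$ for which the above description is valid on $\B_4$. Its \emph{cutoff} is
\[\chi(x)=\min\Big\{1,\Big(2-\frac{2y}{NL}\Big)_+\Big\}\prod_{i<m}\Big(1-\frac{|x_i|}L\Big)_+,\]
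and its \emph{variation} is
\[\V=\eta L^{m-1}+\inf_{\tilde P\in C^1}\int_{\Sigma_4}\big(|P-\tilde P|+|\nabla\tilde P|\big)\,dx'.\]
Integrating $\nabla\tilde P$ along segments, and noting that $(s-1)|x'|\le C$ on $\Sigma_3$, we get
\begin{equation}\label{eq:var}
\begin{gathered}
\int_{\Sigma_4\cap(\Sigma_4-v)}|P(x'+v)-P(x')|\,dx'\le(2+|v|)\V,\\
\int_{\Sigma_3}|P(sx')-P(x')|\,dx'\le C\V.
\end{gathered}
\end{equation}
For $z=(z',0)$ with $z'\in\Sigma_4$, let $w_z(x')=(|P(x')-P(z')|+\eta L)1_{\Sigma_4}(x')$. By \eqref{eq:var},
\begin{equation}\label{eq:avg}
L^{1-m}\int_{\Sigma_4}\|w_z\|_{L^1}\,dz'\le CL\V.
\end{equation}
Choose $z_*$ with $\|w_{z_*}\|_{L^1}\le CL\V$, and extend $A$ and $b$ outside $\B_4$ by their values at $z_*$.

Let $H(A,b)$ be the operator on the half-space with form \eqref{eq:form}. The \emph{box operators} are
\[H=H(A,b),\qquad H_z=H(A(z),b(z')),\]
together with, when $\sigma\ge0$,
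\[H^s=H(A,sb),\qquad H^s_z=H(A(z),sb(z')),\qquad \tilde H=H(A(s\,\cdot),s\,b(s\,\cdot)).\]
Their forms are denoted $q$, $q_z$, $q^s$, and so on. In the convex case, all constants in estimates for a single box depend only on $m$ and $\Lambda$.

\subsection{Three standard facts}
First, we need bounds for the resolvent. The heat kernel of a box operator is dominated by the one with $b=-\Lambda$ \cite[Chapter 4]{ouhabaz}. Since $-\int_{y=0}u\bar v=\int_{y>0}\partial_y(u\bar v)$, even reflection turns that problem into one on $\R^m$ with bounded measurable coefficients. Aronson's bound $Ct^{-m/2}\exp(Ct-|x-z|^2/Ct)$ therefore applies \cite{aronson}. Let $G(\lambda)=(\lambda+c_1)^{-1}$, with $c_1$ a large constant. Then every box operator $H_1$ satisfies
\begin{equation}\label{eq:ultra}
\|G(H_1)\|_{\infty\to\infty}+\|G(H_1)^m\|_{2\to\infty}\le C.
\end{equation}

Second, for each of our operators $H_1$, the propagator $\cos(t\sqrt{H_1})$ has finite speed. The speed is at most $1$ on $\Omega$ or $M$, and at most $\sqrt\Lambda$ on the half-space. Indeed, for bounded Lipschitz $\varphi$ we have
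\[\operatorname{Re}q(e^\varphi u,e^{-\varphi}u)\ge-\int A\nabla\varphi\cdot\nabla\varphi\,|u|^2.\]
This gives the Davies--Gaffney estimate, which implies finite speed \cite{sikora}. By uniqueness for the wave equation, two operators which agree on the region reached by a wave propagate it identically. We refer to these properties as \emph{locality}.

Third, the sharp local Weyl law on $M$ \cite[Section 17.5]{hormander} and an integration by parts give, for Schwartz functions $F$,
\begin{equation}\label{eq:weyl}
\Big|F(\sqrt{H_M})(x,x)-\int_{\R^m}F\big(\sqrt{c+|\xi|^2}\big)\frac{d\xi}{(2\pi)^m}\Big|\le C\eta\int_0^\infty|F'(\tau)|(1+\tau)^{m-1}d\tau.
\end{equation}

\subsection{Test functions}
A \emph{test function of scale $L$} is a function
\[f_a(\lambda)=\int a(t)e^{-iLt\tau_0}\cos(Lt\sqrt\lambda)\,dt,\qquad\lambda\ge0,\]
where $a$ is smooth and supported in $[-4,4]$. We call it \emph{annular} if $a$ is supported in $\{\frac12\le|t|\le2\}$. All estimates will be uniform for $a$ in bounded subsets of $C^\infty$. We have
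\[f_a(\tau^2)=\psi(L(\tau-\tau_0))+\psi(-L(\tau+\tau_0))\]
with $\psi$ a Schwartz function. Hence $|f_a|\le Cp_L^2$, where
\[p_L(\lambda)=(1+L|\lambda-\tau_0^2|)^{-1}(1+\lambda)^{-2m}.\]
By locality, the function
\[D_f(x)=f(H_\Omega)(x,x)-f(H_M)(x,x)\]
vanishes for $d(x)>4L$ whenever $f$ is a test function of scale $L$.

\section{Model: constant coefficients on the half-space}

A volume-preserving linear map turns $H_z$ into $\Delta+c$ on a Euclidean half-space, with constant Robin parameter $\beta=h\sigma(z')$. We need two facts about this operator.

\begin{lemma}\label{lem:frozen}
Let $H_0$ be $H_z$ or $H_z^s$, and let $u=G(H_0)F$ with $F\in L^2\cap L^\infty$. Then
\[\|u\|_\infty+\|\nabla u\|_\infty+\mu\|u(\cdot,0)\|_\infty\le C\|F\|_\infty.\]
\end{lemma}

\begin{proof}
Work in Euclidean coordinates, and let $Y$ be the fundamental solution of $\Delta+c+c_1$ on $\R^m$. The resolvent kernel with pole $\zeta$ is
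\[Y(x-\zeta)+Y(x-\zeta^*)-2\beta\int_0^\infty e^{-\beta t}Y(x-\zeta^*+te_m)\,dt,\]
where $\zeta^*$ is the reflection of $\zeta$. We have $\beta\ge-C$ and $\int_{y>t}(|Y|+|\nabla Y|)\le Ce^{-t\sqrt{c_1}/2}$. For large $c_1$ this bounds $u$ and $\nabla u$ uniformly in $\beta$. On the boundary $\beta u=\partial_yu$, and $\mu\le C(1+|\beta|)$ by \eqref{eq:ell}.
\end{proof}

Define measures $\nu_\beta$, of total variation at most $2$, by $\nu_0=\frac14\delta_0$ and
\[\int\Phi\,d\nu_\beta=-\frac14\Phi(0)+\frac1\pi\int_0^\infty\frac{\beta\,\Phi(\xi^2)}{\beta^2+\xi^2}\,d\xi+1_{\{\beta<0\}}\Phi(-\beta^2)\qquad(\beta\neq0).\]
With $\Phi_f(E)=(2\pi)^{1-m}\int_{\R^{m-1}}f(c+|\xi'|^2+E)\,d\xi'$, set
\[I_0(f)=(2\pi)^{-m}\int_{\R^m}f(c+|\xi|^2)\,d\xi,\qquad I_1(f,\beta)=\int\Phi_f\,d\nu_\beta.\]
Note that $|I_1(f,h\sigma)|\le C$ if $|f|\le p_L^2$. The next computation is well known; compare \cite{FG}.

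\begin{lemma}\label{lem:model}
For a test function $f$ of scale $L$,
\[\Tr\chi f(H_z)=I_0(f)\int\chi\,dx+L^{m-1}\sqrt{A_{mm}(z)}\,I_1(f,h\sigma(z')).\]
\end{lemma}

\begin{proof}
On the half-line, the generalized eigenfunctions are $\sqrt{2/\pi}\cos(\xi d-\arctan(\beta/\xi))$. If $\beta<0$ there is also the eigenfunction $\sqrt{2|\beta|}e^{\beta d}$. So at distance $d$ from the boundary, $f(H_z)(x,x)-I_0(f)$ equals
\[\frac1{2\pi}\int_\R\Phi_f(\xi^2)\frac{\xi-i\beta}{\xi+i\beta}e^{2i\xi d}\,d\xi+1_{\{\beta<0\}}2|\beta|e^{2\beta d}\Phi_f(-\beta^2).\]
The integral of $e^{2i\xi d}$ over $d>0$ is $\frac\pi2\delta_0+\mathrm{p.v.}\frac i{2\xi}$, so this expression integrates to $I_1(f,\beta)$. By locality it is supported in $d\le4L$, where $\chi$ does not depend on $y$. Finally, $y=\sqrt{A_{mm}(z)}\,d$ and $\int\chi(x',0)\,dx'=L^{m-1}$.
\end{proof}

\section{Comparison of traces}

\subsection{Spectral clusters}

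\begin{lemma}\label{lem:cluster}
Let $H_1$ be $H_\Omega$, $H_M$ or a box operator, and let $C^{-1}\le\ell\le L$. Suppose that on the ball of radius $\ell$ about $x$ it coincides with $H_M$ (possibly with $sh$ in place of $h$) or with the Euclidean operator $\Delta+c$. Then
\[\big[(1+H_1)^2p_L(H_1)^2\big](x,x)\le C/\ell.\]
In the Lipschitz case we also have, for all $x\in\Omega$,
\begin{equation}\label{eq:cluster}
p_L(H_\Omega)^2(x,x)\le C/\min\{1+d(x),L\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Pi(\tau)=(1+\ell\,||\tau|-\tau_0|)^{-2}(1+\tau^2)^{2-4m}$ majorizes $(1+\tau^2)^2p_L(\tau^2)^2$. It satisfies $\Pi(\tau+u)\le C(1+\ell|u|)^{8m}\Pi(\tau)$. Take a nonzero even Schwartz function $\varphi\ge0$ with Fourier transform supported in $[-\frac12,\frac12]$, and let $F=\Pi*\ell\varphi(\ell\,\cdot)$. Then $C^{-1}\Pi\le F\le C\Pi$ and $|F'|\le C\ell\,\Pi$. Locality and \eqref{eq:weyl} give
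\[F(\sqrt{H_1})(x,x)\le C(\ell^{-1}+\eta)\le C/\ell.\]
This proves the first claim, and \eqref{eq:cluster} for $d(x)\ge1$. If $d(x)<1$, take $\ell=1$, use locality to replace $H_\Omega$ by a box operator in $F(\sqrt{H_\Omega})(x,x)$, and apply \eqref{eq:ultra}.
\end{proof}

\subsection{Energy estimates}
A \emph{weight} is a function $0\le w\le C$ on the closed half-space which vanishes outside $\B_3$. Put
\[\|w\|_*=\sup_{y\ge0}\int w(x',y)\,dx',\qquad \E_w(u)=\int_{y>0}w(|\nabla u|^2+|u|^2)+\mu\int_{y=0}w|u|^2.\]
We use the notation $\E_w$ for other non-negative $w$ as well. Let $D_wu=\sqrt w\,(\nabla u,u,\sqrt\mu\,u|_{y=0})$, so that $\|D_wu\|^2=\E_w(u)$.

Gradients need not be bounded near a Lipschitz boundary. The next lemma shows that their unbounded part has energy at most $C\V$.

\begin{lemma}\label{lem:energy}
Let $H_1$ be a box operator, $w$ a weight, and $T$ a bounded operator on $L^2$. Then
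\begin{align}
\|D_wG(H_1)T\|_{\HS}^2&\le CL\,(\|w\|_*+\V)\,\|T\|_{2\to\infty}^2,\label{eq:enA}\\
\|D_wp_L(H_1)\|_{\HS}^2&\le C\log L\,(\|w\|_*+\V).\label{eq:enB}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:ultra}, $p_L(H_1)$ has the form $G(H_1)T$ with $\|T\|_{2\to\infty}\le C$. So we treat both estimates together and assume this bound on $T$. Let $(e_j)$ be an orthonormal basis of $L^2$, and consider the $\ell^2$-valued functions $F=(Te_j)_j$ and $U=G(H_1)F$. We must bound $\E_w(U)$, summed over components. We have $|F|\le C$ almost everywhere. Linear $L^\infty$ estimates extend to $\ell^2$-valued functions by taking linear combinations of the components. In particular, $|U|+|H_1U|\le C$.

Near a point of $\B_3$ with $y\ge1$, the operator is, in the original coordinates, the Laplacian of a uniformly smooth metric plus $c$. The interior gradient estimate bounds $|\nabla U|$ by $C\sup(|U|+|H_1U|)$, the supremum being over a ball of small fixed radius. So the region $y\ge1$ contributes at most $CL\|w\|_*$. In the case of \eqref{eq:enB}, Lemma \ref{lem:cluster} improves the pointwise bound to $|U|^2+|\nabla U|^2\le C/y$, and the contribution is at most $C\log L\,\|w\|_*$.

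It remains to show that the region $0\le y<1$ contributes at most $C(\|w\|_*+\V)$. For constant coefficients this follows from Lemma \ref{lem:frozen}. We write the proof for $H_1=H$; it is the same for $H^s$ and $\tilde H$, since $s\Sigma_3\subset\frac12\Sigma_4$.

Fix $z=(z',0)$ with $z'\in\Sigma_3$, and let $U_z=G(H_z)F$ and $V=U-U_z$. Then
\[q(V,v)+c_1\langle V,v\rangle=(q_z-q)(U_z,v).\]
Take $v=\vartheta^2V$ with $\vartheta^2=e^{-|x-z|}$. The real part of the left side is
\[q(\vartheta V,\vartheta V)+c_1\|\vartheta V\|^2-\int A\nabla\vartheta\cdot\nabla\vartheta\,|V|^2\ge C^{-1}\E_{\vartheta^2}(V),\]
by \eqref{eq:ell} and the trace inequality, provided $c_1$ is large. On the right side use Cauchy--Schwarz and Lemma \ref{lem:frozen}. As $A$ and $b/\mu$ are bounded, we obtain
\[\E_{\vartheta^2}(V)\le C\int_{y>0}\vartheta^2|A-A(z)|+C\mu^{-1}\int_{y=0}\vartheta^2|b-b(z')|.\]
Integrate this over $z'\in\Sigma_3$. The part inside $\B_4$ gives at most $C\V$, by \eqref{eq:osc} and \eqref{eq:var}. The part outside gives at most $Ce^{-L}\|w_{z_*}\|_{L^1}\le C\V$.

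Finally, integrate the inequality
\[\E_{w\vartheta^2}(U)\le2\E_{w\vartheta^2}(U_z)+C\E_{\vartheta^2}(V)\]
over $z'\in\Sigma_3$. The left side controls the part of $\E_w(U)$ with $y<1$. The first term on the right gives at most $C\|w\|_*$, again by Lemma \ref{lem:frozen}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:compare}
Let $H_1,H_2$ be box operators with forms $q_1,q_2$. Let $J$ be a bounded operator on $L^2$ such that $J$ and $J^*$ are bounded on $H^1$. Suppose that, for some weight $w$,
\[W(u,v):=q_2(Ju,v)-q_1(u,J^*v)\quad\text{satisfies}\quad|W(u,v)|\le\varepsilon\,\E_w(u)^{1/2}\E_w(v)^{1/2}\]
for all $u,v\in H^1$ vanishing outside $\B_3$. Let $f$ be a test function of scale $L$, and put
\[X=1_{\B_2}\big(f(H_2)J-Jf(H_1)\big)1_{\B_2}.\]
If $Q=1_{\B_2}Q1_{\B_2}$, and $Q$ and $Q^*$ have norm at most $1$ on $L^\infty$, then
\[|\Tr QX|\le C\varepsilon L\log L\,(\|w\|_*+\V).\]
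\end{theorem}

\begin{proof}
The operator $X$ is trace class by locality and \eqref{eq:ultra}. There is an operator $\W$ of norm at most $\varepsilon$ such that $W(u,v)=\langle\W D_wu,D_wv\rangle$ for $u,v$ vanishing outside $\B_3$.

\emph{Step 1: a formula for $X$.} Let $C_i(t)=\cos(t\sqrt{H_i})$ and $S_i(t)=\int_0^tC_i$. Differentiating
\[\langle JC_1(r)u,C_2(t-r)v\rangle+\langle JC_1'(r)u,S_2(t-r)v\rangle\]
in $r$ gives Duhamel's formula
\[\langle(C_2(t)J-JC_1(t))u,v\rangle=-\int_0^tW(C_1(r)u,S_2(t-r)v)\,dr,\]
first on the operator domains and then, by continuity, for $u,v\in H^1$. If $u,v$ vanish outside $\B_2$ and $|t|\le4L$, both waves on the right vanish outside $\B_3$. For such $u,v$, integration in $t$ yields
\begin{equation}\label{eq:doi}
\langle Xu,v\rangle=\int\langle\W D_w\alpha_\theta(H_1)u,\,D_w\bar\beta_\theta(H_2)v\rangle\,d\nu(\theta).
\end{equation}
Here $\nu$ is a finite measure, the functions $\alpha_\theta,\beta_\theta$ are uniformly bounded, and
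\begin{equation}\label{eq:divided}
\int\alpha_\theta(\lambda)\beta_\theta(\lambda')\,d\nu(\theta)=f^{[1]}(\lambda,\lambda'):=\frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'}.
\end{equation}

The right side of \eqref{eq:doi} is the same for every such representation of $f^{[1]}$. If $\W$ has rank one, this is Fubini's theorem for a product of two spectral measures. A general $\W$ is a bounded strong limit of finite rank operators, and dominated convergence applies.

\emph{Step 2: a better representation.} Write $f=G^{4m}f_1$. The Leibniz rule gives
\begin{multline}\label{eq:leibniz}
f^{[1]}(\lambda,\lambda')=G(\lambda)^{2m}f_1^{[1]}(\lambda,\lambda')G(\lambda')^{2m}\\
-\sum_{k=1}^{2m}G(\lambda)^kG(\lambda')^{2m+1-k}\big[(G^{2m}f_1)(\lambda)+(G^{2m}f_1)(\lambda')\big].
\end{multline}
As a function of $u=L(\lambda-\tau_0^2)$, $f_1$ extends to a Schwartz function on $\R$ with seminorms bounded independently of $L$. Away from $\lambda=0$ this follows from the formula for $f_a(\tau^2)$. Near $\lambda=0$ all derivatives of $f$ are $O(L^{-\infty})$, since this is true of the even function $f(\tau^2)$.

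Hence $f_1=\sum_{k\in\mathbb Z}a_k\zeta^k$, where $\zeta=(u-i)/(u+i)$ and $\sum|ka_k|\le C$. We have
\[\frac{\zeta-\zeta'}{\lambda-\lambda'}=\frac{2iL}{(u+i)(u'+i)},\]
and $(\zeta^k-\zeta'^k)/(\zeta-\zeta')$ is a sum of $|k|$ products of unimodular functions. So the first term of \eqref{eq:leibniz} is a sum of products $\alpha(\lambda)\beta(\lambda')$ with $|\alpha|,|\beta|\le p_L$, whose coefficients have $\ell^1$ norm at most $CL$.

\emph{Step 3: the trace.} By interpolation, $Q$ has norm at most $1$ on $L^2$. By \eqref{eq:enB}, the first term of \eqref{eq:leibniz} therefore contributes at most
\[C\varepsilon L\,\|D_wp_L(H_1)\|_{\HS}\|D_wp_L(H_2)\|_{\HS}\le C\varepsilon L\log L\,(\|w\|_*+\V)\]
to $\Tr QX$. Up to exchanging $\lambda$ and $\lambda'$, each of the other terms has the form $G(\lambda)^k(G^m\beta)(\lambda')$ with $k\ge1$ and $|\beta|\le CG^{m+1}$. The operators $1_{\B_2}G(H_2)^m$ and $D_w\bar\beta(H_2)$ are Hilbert--Schmidt. By cyclicity, the contribution of such a term is
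\[\Tr\Big[\big(D_w\bar\beta(H_2)\big)^*\,\W\,\big(D_wG(H_1)^kQ\,G(H_2)^m\big)\Big].\]
By \eqref{eq:ultra}, the estimate \eqref{eq:enA} applies to both outer factors. This gives the bound $C\varepsilon L(\|w\|_*+\V)$. The exchanged terms are handled by taking adjoints.
\end{proof}

\section{Local asymptotics}

For a test function $f$, let $\iota=1$ if $\sigma\ge0$ and $f$ is annular, and let $\iota=2$ otherwise.

\begin{proposition}\label{prop:local}
For every box of size $L$ and every test function $f$ of scale $L$,
\[\Big|\int_\Omega\chi D_f\,dx-\int_{\partial\Omega}\chi\,I_1(f,h\sigma)\,dS\Big|\le CL^\iota\log L\cdot\V.\]
\end{proposition}

\subsection{Freezing the coefficients}
Put
\[E_z(f)=\Tr\chi\big(f(H)-f(H_z)\big),\qquad \V_z=\|w_z\|_{L^1}+\V.\]
By locality, $\Tr\chi f(H)=\Tr\chi f(H_\Omega)$. By \eqref{eq:weyl},
\[\int\chi\,|f(H_M)(x,x)-I_0(f)|\,dx\le C\eta L^m\le CL\V.\]
Now average Lemma \ref{lem:model} against the probability measure $L^{1-m}\chi(z',0)\,dz'$. This shows that the difference in Proposition \ref{prop:local} is the average of $E_z(f)$, up to an error $O(L\V)$. By \eqref{eq:avg}, the average of $\V_z$ is at most $CL\V$.

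Theorem \ref{thm:compare}, with $J=I$ and $w=w_z1_{\B_3}$, gives
\begin{equation}\label{eq:crude}
|\Tr Q(f(H)-f(H_z))|\le CL\log L\cdot\V_z,
\end{equation}
and likewise for the pair $H^s,H^s_z$. Taking $Q=\chi$ proves the proposition when $\iota=2$.

For the rest of this section $\sigma\ge0$, so that $c=0$ and $\tau_0=1$. It remains to prove that
\begin{equation}\label{eq:goal}
|E_z(f)|\le C\log L\,(\V_z+L\V)\qquad\text{for annular }f.
\end{equation}

\subsection{Changing the Robin parameter}
A dilation multiplies the Robin coefficient by $s$, so we first estimate the effect of this change.

\begin{lemma}\label{lem:param}
For every test function $f$ of scale $L$,
\[|\Tr\chi(f(H^s)-f(H_z^s))-E_z(f)|\le C\log L\cdot\V_z.\]
\end{lemma}

\begin{proof}
Let $\n=(\n',1)=A(z)e_m/A_{mm}(z)$ and $k=sb(z')/A_{mm}(z)\ge0$. By \eqref{eq:ell}, $1+k$ is comparable to $\mu$. The boundary conditions of $H_z^s$ and $H_z$ are $\partial_\n u=ku$ and $\partial_\n u=s^{-1}ku$. Define
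\[Zu(x)=k\int_0^\infty e^{-kt}u(x+t\n)\,dt,\qquad Z^*v(x)=k\int_0^ye^{-kt}v(x-t\n)\,dt,\]
with $Z=0$ if $k=0$. These are mutually adjoint contractions on every $L^p$. Moreover $\nabla Z=Z\nabla$, the function $Z^*v$ vanishes at $y=0$, and
\begin{equation}\label{eq:Zstar}
\nabla Z^*v=Z^*\nabla v+ke^{-ky}v(x'-y\n',0)\,e_m.
\end{equation}

Let $J=I-L^{-1}Z$. From $(\partial_\n-k)Z=-k$ we get $(\partial_\n-k)J=\partial_\n-s^{-1}k$. Thus $J$ maps the domain of $H_z$ into that of $H_z^s$, and $H_z^sJ=JH_z$. By density, $q_z^s(Ju,v)=q_z(u,J^*v)$ for all $u,v\in H^1$. Subtracting this identity from $W(u,v)=q^s(Ju,v)-q(u,J^*v)$, and using $s-1=s/L$, we find
\begin{multline*}
L\,W(u,v)=\int(A-A(z))\nabla u\cdot\nabla\overline{Z^*v}-\int(A-A(z))Z\nabla u\cdot\nabla\bar v\\
+s\int_{y=0}(b-b(z'))(u-Zu)\bar v.
\end{multline*}

Suppose that $u,v$ vanish outside $\B_3$. On $\B_3$ we have $|A-A(z)|+\mu^{-1}|b-b(z')|\le Cw_z$. Consider the weight
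\[w(x',y)=1_{\B_3}\Big(w_z(x')+w_z(x'-y\n')+k\int_\R e^{-k|t|}w_z(x'+t\n')\,dt\Big),\]
omitting the last term if $k=0$. It satisfies $\|w\|_*\le4\|w_z\|_{L^1}$. Jensen's inequality, \eqref{eq:Zstar}, and the bound $k\le C\mu$ give
\[\int w_z|Z\nabla u|^2\le\E_w(u),\qquad\int w_z|\nabla Z^*v|^2\le C\E_w(v).\]
At a boundary point $x$ we have $u-Zu=-\int_0^\infty e^{-kt}\partial_\n u(x+t\n)\,dt$. We use this formula if $k\ge1$, and the definition of $Z$ if $k<1$. In either case Cauchy--Schwarz gives
\[\mu|u-Zu|^2(x)\le C\mu|u(x)|^2+C\int_0^\infty(|\nabla u|^2+|u|^2)(x+t\n)\,dt.\]
Hence $\mu\int_{y=0}w_z|u-Zu|^2\le C\E_w(u)$. So Theorem \ref{thm:compare} applies to $H_1=H$ and $H_2=H^s$, with $\varepsilon=C/L$.

Since $f(H_z^s)J=Jf(H_z)$, the operator $f(H^s)-f(H_z^s)-f(H)+f(H_z)$ equals
\[\big(f(H^s)J-Jf(H)\big)+L^{-1}\big(f(H^s)-f(H^s_z)\big)Z-L^{-1}Z\big(f(H)-f(H_z)\big).\]
Multiply by $\chi$ on the left and by $1_{\B_1}$ on the right, and take the trace. The first term is at most $C\log L\cdot\V_z$ by Theorem \ref{thm:compare}. The other two obey the same bound by locality and \eqref{eq:crude}, used with $Q=1_{\B_2}Z\chi$ and $Q=\chi Z1_{\B_2}$.
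\end{proof}

\subsection{Dilation}
Let $f$ be a test function of scale $L$ and put $\chi_s(x)=\chi(sx)$. The unitary map $u\mapsto s^{m/2}u(s\,\cdot)$ conjugates $s^2H$ to $\tilde H$ and $s^2H_z$ to $H_z^s$. Therefore
\begin{align*}
E_z(f(s^2\,\cdot))={}&\Tr\chi_s\big(f(\tilde H)-f(H^s)\big)+\Tr(\chi_s-\chi)\big(f(H^s)-f(H_z^s)\big)\\
&+\Tr\chi\big(f(H^s)-f(H_z^s)\big).
\end{align*}
To the first term apply Theorem \ref{thm:compare} with $J=I$ and $w=(|P(sx')-P(x')|+\eta)1_{\B_3}$. This is allowed by \eqref{eq:osc}, and $\|w\|_*\le C\V$ by \eqref{eq:var}. To the second term apply \eqref{eq:crude}, noting that $|\chi_s-\chi|\le C/L$. The third is covered by Lemma \ref{lem:param}. Altogether,
\begin{equation}\label{eq:dilate}
|E_z(f(s^2\,\cdot))-E_z(f)|\le C\log L\,(\V_z+L\V).
\end{equation}

Now let $f_a$ be annular, and put $a_1=a/(e^{it}-1)$. This is smooth because $e^{it}\ne1$ on the support of $a$. Since $L(1-s^{-1})=1$, a change of variables shows that $f_{a_1}(s^2\,\cdot)$ is the test function with amplitude
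\[s^{-1}a_1(t/s)e^{it}=a_1(t)e^{it}+L^{-1}a_2(t),\]
where $a_2$ is supported in $[-4,4]$ and bounded in $C^\infty$. Consequently
\[f_a=f_{a_1}(s^2\,\cdot)-f_{a_1}-L^{-1}f_{a_2}.\]
Applying \eqref{eq:dilate} to $f_{a_1}$ and \eqref{eq:crude} to $f_{a_2}$ gives \eqref{eq:goal}. This completes the proof of Proposition \ref{prop:local}.

\section{From boxes to the full trace}

Let $S$ be the area of $\partial\Omega$ in the rescaled metric, which is $h^{1-m}$ times the original area. Put
\[\mathcal R(f)=\int_\Omega D_f\,dx-\int_{\partial\Omega}I_1(f,h\sigma)\,dS.\]
In the Lipschitz case, let $\omega=\omega_\sigma(h)$ and let $L_*$ be the largest power of two not exceeding $r_0/h$, where $r_0>0$ is a small constant depending on the charts and on $K$. In the convex case, assume that $\omega:=h/\rin\le\frac12$, and let $L_*$ be the largest power of two not exceeding $1/\omega$. In both cases $L_*^{-1}\le C\omega\le C$.

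\begin{proposition}\label{prop:global}
If $f$ is a test function of scale $L\in[2,L_*]$, then
\[|\mathcal R(f)|\le CS\log L\cdot\min\{1,L^\iota\omega\}.\]
If $f$ is any function with $|f|\le p_{L_*}^2$, then $|\mathcal R(f)|\le CS\log L_*$. In the convex case the constants do not depend on $\Omega$.
\end{proposition}

\begin{proof}
We treat the Lipschitz case here and the convex case in the Appendix. The set $\{d<r\}$ has volume at most $CSr$. So Lemma \ref{lem:cluster} gives $\int|D_f|\le CS\log L$ for test functions, and $\int|D_f|\le CS\log L_*$ if $|f|\le p_{L_*}^2$. Since $|I_1|\le C$, only the bound involving $\omega$ remains.

Let $(\theta_j)$ be a smooth partition of unity near $\partial\Omega$, independent of $h$ and subordinate to the charts. In the $j$th chart take the boxes centered at those points of the rescaled lattice $L\mathbb Z^{m-1}$ which lie near the support of $\theta_j$. These boxes exist if $r_0$ is small. Their cutoffs $\chi_{ji}$ sum to $1$ on $\{d\le4L\}\cap\operatorname{supp}\theta_j$. Let $\theta_{ji}$ be the value of $\theta_j$ at the center of the box, and let $\Theta=\sum\theta_{ji}\chi_{ji}$. Then $|1-\Theta|\le CLh$ on $\{d\le4L\}$. By Proposition \ref{prop:local},
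\begin{equation}\label{eq:assemble}
|\mathcal R(f)|\le CL^\iota\log L\sum_{\text{boxes}}\V+\int_\Omega|1-\Theta|\,|D_f|\,dx+C\int_{\partial\Omega}|1-\Theta|\,dS.
\end{equation}
The last two terms are at most $CSLh\log L$.

To bound the sum, let $\tilde P$ be a mollification of $P$ at unit scale in the rescaled variables. The $L^1$ norms of $P-\tilde P$ and $\nabla\tilde P$ over the union of the boxes in one chart are at most
\[C\sup_{|v|\le1}\|P(\cdot+v)-P\|_{L^1}\le Ch^{1-m}\omega_\sigma(h).\]
The boxes have bounded overlap and there are $O(SL^{1-m})$ of them. Since $h\le\omega$, it follows that $\sum\V\le CS\omega$.
\end{proof}

We now sum over scales. Suppose that, for some $\gamma>0$,
\begin{equation}\label{eq:symbol}
f(\tau^2)=\int\alpha(t)e^{-it\tau_0}\cos(t\tau)\,dt,\qquad|\alpha^{(k)}(t)|\le C_k(1+|t|)^{-1-\gamma-k}\quad(k\ge0).
\end{equation}

\begin{corollary}\label{cor:sum}
If \eqref{eq:symbol} holds, then $|\mathcal R(f)|\le CS\rho_{\gamma/2}(\omega)$. If in addition $\sigma\ge0$, then $|\mathcal R(f)|\le CS\rho_\gamma(\omega)$.
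\end{corollary}

\begin{proof}
Take $\varrho\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Multiply $\alpha$ by the partition of unity
\[1=\varrho(t/2)+\sum_{4\le L\le L_*}\big(\varrho(t/L)-\varrho(2t/L)\big)+\big(1-\varrho(t/L_*)\big),\]
where $L$ runs over powers of two. This gives
\begin{equation}\label{eq:dyadic}
f=\sum_{2\le L\le L_*}L^{-\gamma}f_L+L_*^{-\gamma}f_*.
\end{equation}
Each $f_L$ is a test function of scale $L$ with uniformly bounded amplitude, and it is annular if $L\ge4$. Integration by parts gives $|f_*(\tau^2)|\le C_n(1+L_*|\tau-\tau_0|)^{-n}$ for $\tau\ge0$ and every $n$. Hence $|f_*|\le Cp_{L_*}^2$. By Proposition \ref{prop:global},
\[|\mathcal R(f)|\le CS\Big(\sum_LL^{-\gamma}\log L\cdot\min\{1,L^\iota\omega\}+L_*^{-\gamma}\log L_*\Big).\]
Here we may take $\iota=1$ in all terms if $\sigma\ge0$, since the choice at $L=2$ affects only the constant. Splitting the sum at $L=\omega^{-1/\iota}$ bounds the right side by $CS\rho_{\gamma/\iota}(\omega)$.
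\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:convex}]
Take $h=\sqrt t$ and $f(\lambda)=e^{c-\lambda}$, so that $f(H_\Omega)=e^{-t\Delta^\sigma}$. Then \eqref{eq:symbol} holds with a Schwartz function $\alpha$. Corollary \ref{cor:sum} with $\gamma=3$ gives $|\mathcal R(f)|\le CS\omega$. The identity
\[\frac1\pi\int_0^\infty\frac{|\beta|e^{-\xi^2}}{\beta^2+\xi^2}\,d\xi=\frac12e^{\beta^2}\erfc|\beta|\qquad(\beta\ne0)\]
shows that $I_1(f,\beta)=(4\pi)^{-(m-1)/2}\Psi(\beta)$. The heat expansion on $M$ gives $f(H_M)(x,x)=(4\pi)^{-m/2}+O(\eta^2)$. Returning to the original metric, we obtain Theorem \ref{thm:main} for small $t$, and Theorem \ref{thm:convex} for $t\le\rin^2/4$.

For $t$ in a compact subset of $(0,\infty)$, admissible coefficients are uniformly bounded below. The trace and both main terms in \eqref{eq:R} are then bounded, which completes the proof of Theorem \ref{thm:main}.

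If $\Omega$ is convex then $|\Omega|\le\rin|\partial\Omega|$. So for $t\ge\rin^2/4$ both main terms are at most $C_m|\partial\Omega|\rin^{1-m}$. The same holds for the trace, by monotonicity in $t$ and the case $t=\rin^2/4$.
\end{proof}

Corollary \ref{cor:const} follows because $\omega_\kappa(h)=\omega(h)$, and because $\omega(h)=O(h)$ when the $\nabla\phi_j$ have bounded variation.

\section{Riesz means}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
Take $h=\lambda^{-1/2}$. In part (1) we may assume, as above, that $h$ is small. Let $f(E)=(\tau_0^2-E)_+^\gamma$, so that $f(H_\Omega)=\lambda^{-\gamma}(\Delta^\sigma-\lambda)_-^\gamma$. Direct integration gives
\[I_0(f)=L^{sc}_{\gamma,m},\qquad I_1(f,\beta)=L^{sc}_{\gamma,m-1}\Psi_\gamma(\beta).\]

Choose a smooth $\zeta$ with $\zeta(\tau)+\zeta(-\tau)=1$ which vanishes for $\tau\le-\frac12$. Define $\psi$ by $\psi(\tau-\tau_0)=\zeta(\tau)f(\tau^2)$. Then
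\[f(\tau^2)=\psi(\tau-\tau_0)+\psi(-\tau-\tau_0).\]
Since $\psi(u)$ is $u_-^\gamma$ times a function in $C_c^\infty$, its Fourier transform is a symbol of order $-1-\gamma$. So \eqref{eq:symbol} holds, and Corollary \ref{cor:sum} bounds $\mathcal R(f)$ as required. In the convex case $f(H_M)(x,x)=I_0(f)$, and part (2) follows.

For part (1) it is enough to recall the classical interior estimate
\begin{equation}\label{eq:interior}
f(H_M)(x,x)=I_0(f)+O(h^2+h^{1+\gamma}).
\end{equation}
Here is its derivation. Let $e(\tau)$ be the diagonal spectral function of $\sqrt{\Delta_M}$ in the original metric, extended to be odd in $\tau$. The Hadamard parametrix \cite[Sections 17.4--17.5]{hormander} gives, uniformly on $M$,
\[e(\tau)=L^{sc}_{0,m}\tau|\tau|^{m-1}+e_1(\tau)+e_2(\tau).\]
The error terms satisfy $e_1=O((1+|\tau|)^{m-2})$ and $e_2=O((1+|\tau|)^{m-1})$, and the Fourier transform of $e_2$ vanishes near zero. With $F(\tau)=(1-\tau^2)_+^\gamma$ we have
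\[f(H_M)(x,x)=-\frac{h^m}2\int_\R F'(\tau)\,e(\tau/h)\,d\tau.\]
The leading term gives $I_0(f)$, and $e_1$ gives $O(h^2)$. For $e_2$, decompose $F$ as in \eqref{eq:dyadic}, with $\tau_0=1$ and with the sum continued over all dyadic $L$. Only the scales $L\ge(Ch)^{-1}$ contribute, and each contributes $O(hL^{-\gamma})$. This proves \eqref{eq:interior}, and with it the theorem.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:global} for convex domains}

We work in rescaled units, so that $\Omega$ has perimeter $S$ and inradius $r=1/\omega\ge L$. Let $\delta$ be the signed distance to $\partial\Omega$, negative inside. It is the supremum of the signed distances to the supporting hyperplanes. Hence $\delta$ is convex, and every outer unit normal at a boundary point is a subgradient of $\delta$ there.

Let $S(u)$ be the perimeter of $\{\delta<u\}$, and put the origin at the center of a largest inscribed ball. The set $\{\delta<u\}$ lies between $\Omega$ and $(1+u/r)_+\Omega$. Perimeter is monotone on convex sets, so
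\begin{equation}\label{eq:perimeter}
|S(u)-S|\le CS|u|/r\qquad\text{for }|u|\le Cr.
\end{equation}
For the same reason, each level set of $\delta$ has area at most $CL^{m-1}$ inside any ball of radius $6L$.

\subsection{Bounds on the diagonal}
We claim that for $\xi\in\partial\Omega$,
\begin{equation}\label{eq:convdiag}
\begin{gathered}
\int_{\Omega\cap B(\xi,5L)}p_L(H_\Omega)^2(x,x)\,dx\le CL^{m-1}\log L,\\
\int_{\Omega\cap\{d\le4L\}}p_L(H_\Omega)^2(x,x)\,dx\le CS\log L.
\end{gathered}
\end{equation}
On $\{d\ge1\}$ this follows from Lemma \ref{lem:cluster} and the coarea formula.

On $\{d<1\}$ we dominate the Robin heat kernel by the Neumann heat kernel. On a convex domain, the diagonal of the latter is at most $C_m/|\Omega\cap B(x,\sqrt t)|$; see \cite{LY} and \cite[Section 2]{FL}. By convexity, $|\Omega\cap B(x,\sqrt t)|\ge\min\{1,t^{m/2}\}|\Omega\cap B(x,1)|$. Hence
\[p_L(H_\Omega)^2(x,x)\le(1+H_\Omega)^{-4m}(x,x)\le C/|\Omega\cap B(x,1)|.\]
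The integral of the right side over the part of $\Omega$ in a cube of diameter one is at most $C$. Tile $\R^m$ by such cubes. Those meeting $\{d<1\}$ lie in $\{|\delta|<2\}$. So there are at most $CS$ of them, and at most $CL^{m-1}$ of them meet $B(\xi,5L)$. This proves \eqref{eq:convdiag}.

The same bounds hold for $H_M$, because $p_L(H_M)^2(x,x)\le C/L$. Since $d\le4L_*$ on all of $\Omega$, we have proved every assertion of Proposition \ref{prop:global} except the bound involving $\omega$.

\subsection{Oscillation of the normal}
Let $\ell=C_0L$, where $C_0$ is a large constant depending only on $m$. Let $(\xi_i)$ be a maximal $L$-separated subset of $\partial\Omega$. Denote by $\alpha_i$ the diameter of the set of outer unit normals at points of $\partial\Omega\cap B(\xi_i,\ell)$.

\begin{lemma}\label{lem:normals}
We have $\sum_i\alpha_i\le CL^{2-m}S\omega$.
\end{lemma}

\begin{proof}
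Subtract from $\delta$ a supporting affine function at $\xi_i$. The result $u$ is convex and non-negative, and vanishes at $\xi_i$. Let $\mathfrak m=\operatorname{div}\nabla\delta$, a non-negative measure. The mean $\bar u(t)$ of $u$ over the sphere of radius $t$ about $\xi_i$ is convex in $t$. So for almost every $t$,
\[\bar u(t)\le t\bar u'(t)=Ct^{2-m}\mathfrak m(B(\xi_i,t)).\]
Choose such a $t\in(3\ell,4\ell)$. By subharmonicity, $u\le C\ell^{2-m}\mathfrak m(B(\xi_i,4\ell))$ on $B(\xi_i,2\ell)$. This bounds the subgradients of $u$ on $B(\xi_i,\ell)$, and gives
\[\alpha_i\le C\ell^{1-m}\mathfrak m(B(\xi_i,4\ell)).\]

These balls have bounded overlap and lie in $\{|\delta|\le4\ell\}$. Take a non-negative $\zeta\in C_c^\infty(-5,5)$ equal to $1$ on $[-4,4]$. Integration by parts, the coarea formula and \eqref{eq:perimeter} give
\[\int\zeta(\delta/\ell)\,d\mathfrak m=-\ell^{-1}\int\zeta'(u/\ell)\,(S(u)-S)\,du\le CS\ell/r.\]
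The lemma follows.
\end{proof}

\subsection{Choice of boxes}
Let $e$ range over the $2m$ signed coordinate vectors, and let $\varepsilon_0=1/(6\sqrt m)$. Choose a smooth partition of unity $(\theta_e)$ on the unit sphere, with $\theta_e$ supported in $\{\nu\cdot e\ge3\varepsilon_0\}$.

Suppose that all outer normals in some ball centered on $\partial\Omega$ satisfy $\nu\cdot e\ge\varepsilon_0$. Inside that ball, $\Omega$ then coincides with the intersection of all its supporting half-spaces with $\nu\cdot e\ge\varepsilon_0$. With $-e$ as the vertical direction, this intersection is the epigraph of a convex function $\phi$ with Lipschitz constant at most $1/\varepsilon_0$.

Consider the lines parallel to $e$ through the lattice $L\mathbb Z^{m-1}\subset e^\perp$. On each such line meeting $\overline\Omega$, let $\xi$ be the last point of $\overline\Omega$ in the direction $e$. We retain the pair $(e,\xi)$ if all outer normals in $B(\xi,\ell/2)$ satisfy $\nu\cdot e\ge\varepsilon_0$. If $C_0$ is large, a retained pair defines a box of size $L$ inside $B(\xi,\ell/8)$, with $\Lambda$ depending only on $m$. Let $\chi_{e,\xi}$ be its cutoff, choose an outer normal $\nu(\xi)$ at $\xi$, and set
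\[\Theta=\sum_{(e,\xi)}\theta_e(\nu(\xi))\,\chi_{e,\xi}.\]
Then $0\le\Theta\le2m$, and \eqref{eq:assemble} holds for this $\Theta$.

We first bound the variations. Let $\xi_i$ be a point of the net within distance $L$ of $\xi$. The Hessian of $\phi$ is a non-negative matrix-valued measure, so it is controlled by its trace. Testing the trace against a cutoff on $2\Sigma_4$ bounds its mass on $\Sigma_4$ by $CL^{m-2}\operatorname{osc}_{2\Sigma_4}\nabla\phi$. As $\sigma$ is constant and $\eta=0$, mollification gives $\V\le CL^{m-2}\alpha_i$. Each index $i$ occurs for boundedly many boxes. By Lemma \ref{lem:normals}, $\sum\V\le CS\omega$.

Next we show that
\begin{equation}\label{eq:Theta}
|1-\Theta(x)|\le C\alpha_i\qquad\text{for }x\in\overline\Omega\cap B(\xi_i,5L).
\end{equation}
We may assume that $\alpha_i<\varepsilon_0$. Let $\nu_i$ be an outer normal at $\xi_i$. If $\chi_{e,\xi}(x)\ne0$, then $\xi\in B(\xi_i,\ell)$. Therefore
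\[\Theta(x)=\sum_e\theta_e(\nu_i)\sum_\xi\chi_{e,\xi}(x)+O(\alpha_i).\]
If $\theta_e(\nu_i)\ne0$, all outer normals in $B(\xi_i,\ell)$ satisfy $\nu\cdot e\ge2\varepsilon_0$. For large $C_0$, every lattice line parallel to $e$ within distance $\sqrt mL$ of $x$ then gives a retained pair. The inner sum thus equals $1$, which proves \eqref{eq:Theta}.

The balls $B(\xi_i,5L)$ cover $\{d\le4L\}$. By \eqref{eq:convdiag}, \eqref{eq:Theta} and Lemma \ref{lem:normals}, the last two terms in \eqref{eq:assemble} are at most
\[CL^{m-1}\log L\sum_i\alpha_i\le CSL\omega\log L.\]
This completes the proof of Proposition \ref{prop:global}. \qed

\end{document}
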